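# The exact capacity of equality testing and Byzantine agreement in networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a min-cut theorem for deterministic equality testing in arbitrary networks, allowing directed links, broadcast channels and relays. It shows that the linear programming lower bound is asymptotically tight on every graph, in both the local broadcast and the point-to-point model. This answers questions of Esperet and Raymond and of Alon, Efremenko and Sudakov. We then construct one equality test that works on all sufficiently connected subnetworks at once and also carries the data being tested. With it we determine the exact capacity of error-free Byzantine broadcast and consensus in networks with link capacities, under the standard solvability assumptions. The best previous general algorithm for broadcast, due to Liang and Vaidya, guaranteed one third of the capacity.

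## 1. Introduction

Throughout, the network is fixed and the input length $k$ tends to infinity. Implied constants may depend on the network and its weights. All protocols are deterministic and never err.

### 1.1 Equality

Each vertex of a connected graph $G$ holds a $k$-bit string. How many bits must be sent to decide whether all the strings are equal? To our knowledge, the best previous results are the following.

* **Point-to-point model** [LV1]. Alon, Efremenko and Sudakov [AES] proved the lower bound $\mathrm{fc}(G)\,k$, where $\mathrm{fc}(G)$ is the fractional packing number of cuts. They matched it asymptotically for Hamiltonian graphs and some other classes, and their protocol is within a factor $4/3$ of optimal in general. They asked whether the bound is always tight. For the Petersen graph they placed the cost per input bit between $5$ and $5.5$. Chattopadhyay and Rudra [CR] gave cut lower bounds when only some vertices hold inputs.
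* **Local broadcast model**, where a message reaches all neighbours of its sender and is counted once. Khan and Vaidya [KV] proved the lower bound $\tau^*_{\rm bnd}(G)\,k$ and matched it within a factor $4$. Here $\tau^*_{\rm bnd}(G)$ is the least total weight of a nonnegative vertex weighting in which the vertices incident with any cut have weight at least $1$. Esperet and Raymond [ER] gave asymptotically optimal protocols for cycles, grids and hypercubes. They asked whether the bound is always attained, and whether the optimum is computable in polynomial time.

We work in a model containing both. A *network* has a finite set $V$ of nodes, a set $T\subseteq V$ of at least two *terminals*, and a finite set $E$ of *channels*. A channel $e$ has a set of members $V(e)\subseteq V$ and a sender $s(e)\in V(e)$. Whatever the sender writes on $e$ is seen by all members. Put $E(v)=\{e:v\in V(e)\}$.

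Terminals hold $k$-bit inputs. The other nodes, called *relays*, have no input. A protocol is a fixed sequence of one-bit transmissions, each determined by the sender's input and the bits it has seen. At the end each node accepts or rejects. All nodes must accept if and only if all inputs are equal.

For $A\subseteq V$ let
$$\delta(A)=\{e: s(e)\in A,\ V(e)\not\subseteq A\}.$$
A *double cut* is a set $\delta(A)\cup\delta(B)$, where $A$ and $B$ are disjoint, each contains a terminal, and $T\subseteq A\cup B$. Without relays, these are the ordinary cuts of the hypergraph $(V(e))_{e\in E}$.

**Theorem 1.** *In every network the following hold.*

(a) *Every equality protocol writes at least $k$ bits on every double cut.*

(b) *If $w\in\mathbb Q_{\ge0}^E$ gives every double cut weight at least $1$, then some equality protocol writes at most $w_ek+O(\sqrt k)$ bits on each channel $e$. If there are no relays, all messages can be sent simultaneously.*

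**Corollary 2.** *The optimal total cost of equality is $\tau k+O(\sqrt k)$, where $\tau$ is the least total weight of a vector $w$ as in Theorem 1(b). The number $\tau$ is computable in polynomial time. In particular, for every connected graph $G$ on at least two vertices:*

1. *in the local broadcast model, $\tau=\tau^*_{\rm bnd}(G)$;*
2. *in the point-to-point model with any terminal set $T$, $\tau$ is the fractional packing number of the cuts separating $T$. For $T=V$ this is $\mathrm{fc}(G)$.*

For example, the point-to-point cost per bit of the Petersen graph is $5$.

### 1.2 Byzantine agreement

Equality testing is the central step in Liang and Vaidya's algorithm for agreeing on long values [LV3]. We consider their setting, with time divided into synchronous rounds.

The network is a directed multigraph on a set $V$ of $n$ nodes. Each arc carries one bit per round, so a link of capacity $c$ consists of $c$ parallel arcs. A missing bit is read as $0$. At most $f\ge1$ nodes are *faulty* and behave arbitrarily, with full knowledge of the execution. The others are *honest*.

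We make the standard assumptions that $n\ge 3f+1$ and that the underlying simple digraph has $2f+1$ internally disjoint paths from each node to each other node.

All honest nodes must output the same $k$-bit string, subject to one of two validity conditions.

* **Broadcast.** A source $v_0$ has an input. If $v_0$ is honest, its input must be the output.
* **Consensus.** Every node has an input. If all honest nodes have the same input, it must be the output.

The *capacity* is the largest number of bits agreed on per round, in the worst case, as $k\to\infty$. Liang and Vaidya determined it for special networks, such as those on four nodes [LV2, LV4]. For broadcast in arbitrary networks they achieved one third of the capacity, and one half under an extra condition [LV3]. We know of no better general result.

A *split* is a partition $(A,B,F)$ of $V$ with $A,B\neq\emptyset$ and $|F|\le f$. Let $c(A,B)$ be the number of arcs from $A$ to $B$. Taking minima over splits, define
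$$
\begin{aligned}
\lambda&=\min\{c(A,B)+c(B,A)\},\\
\gamma_{\rm b}&=\min\{c(A,B):\ v_0\in A,\ \text{ or }\ (v_0\in F\text{ and }|B|\le f)\},\\
\gamma_{\rm c}&=\min\{c(A,B):\ |B|\le f\}.
\end{aligned}
$$
These are positive integers, by the connectivity assumption.

**Theorem 3.** *The capacity of Byzantine broadcast is $\min(\lambda,\gamma_{\rm b})$, and the capacity of Byzantine consensus is $\min(\lambda,\gamma_{\rm c})$. More precisely, if $r$ denotes the relevant minimum, then $k/r$ rounds are necessary and $k/r+O(k^{3/4})$ rounds are sufficient.*

### 1.3 Method and credit

The lower bounds are cut-and-paste arguments of the kind used in [AES, KV, LV3, LV4]. Our main contribution is the protocols.

Theorem 1 combines Behrend's sphere construction [Be] with a sum of local quadratic forms that is nonnegative and vanishes exactly on a linear code (Lemma 4). Without relays, Vrana and Christandl [VC] constructed such forms for entanglement distillation, extending an idea of Strassen by means of the orthogonal representations of [LSS]. The relay-free case of Theorem 1 can be derived from their construction, a connection that seems to have gone unnoticed. Our construction is different and handles relays. It relates minors to disjoint paths, in the spirit of trek separation [STD].

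Theorem 3 presents two further difficulties. The test must work on the honest subnetwork, which is unknown. Also, distributing the data first and testing it afterwards loses a constant factor. Theorem 6 overcomes both by combining, through the Chinese remainder theorem, a routing scheme and a separate test for every subnetwork. Digit constructions for linear equations appear in [Ru], and large coefficients were used to avoid several equations at once in [AFS, WZG]. We handle faults by dispute control [BH], as in [LV3].

## 2. A local certificate

Fix a network. Let $E_1$ be the set of channels whose sender is a relay.

**Lemma 4.** *Suppose every double cut has at least $r\ge1$ channels. Then there are matrices $K\in\mathbb Z^{E_1\times E}$ and $\Phi\in\mathbb Z^{E\times r}$, and quadratic forms $Q_v$ $(v\in V)$ on $\mathbb Q^E$ with integer coefficients, such that:*

(i) *$K\Phi=0$. Each $K_{ee}$ is odd, each $K_{eg}$ with $g\ne e$ is even, and $K_{eg}=0$ unless $s(e)\in V(g)$.*

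(ii) *For every terminal $t$, the rows of $\Phi$ indexed by $E(t)$ have rank $r$.*

(iii) *$Q_v(y)$ depends only on the coordinates of $y$ in $E(v)$.*

(iv) *If $y\in\ker K$, then $\sum_vQ_v(y)\ge0$, with equality exactly when $y\in\Phi\mathbb Q^r$.*

When there are no relays, $K$ has no rows and $\ker K=\mathbb Q^E$.

*Proof.* **Step 1: a generic matrix.** Let $P$ be a symmetric $E\times E$ matrix with an indeterminate $P_{eg}=P_{ge}$ whenever $V(e)\cap V(g)\neq\emptyset$. Let $K$ have an indeterminate $K_{eg}$ whenever $e\in E_1$ and $s(e)\in V(g)$. These indeterminates are otherwise distinct, and all other entries are zero. Put
$$M=\begin{pmatrix}P&K^{\mathsf T}\\K&0\end{pmatrix}.$$

Index $M$ by $\Omega=E\sqcup\{e':e\in E_1\}$. Extend the prime to an involution of $\Omega$, with $e'=e$ for $e\in E\setminus E_1$. For all $e,g\in E$ with $s(e)\in V(g)$ we then have $M_{e'g}\ne0$. In particular, $M_{\alpha'\alpha}\ne0$ for all $\alpha\in\Omega$.

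Define a digraph on $\Omega$ with an arc $\alpha\to\beta$ whenever $M_{\beta'\alpha}\neq0$. For $e,g\in E$ it contains the arcs
$$
\begin{aligned}
g&\to e&&\text{if }s(e)\in V(g),&&(1)\\
g&\to e'&&\text{if }V(e)\cap V(g)\ne\emptyset,&&(2)\\
g'&\to e'&&\text{if }s(g)\in V(e).&&(3)
\end{aligned}
$$

**Step 2: disjoint paths.** Fix a terminal $t_0$ and put $S=\{e':e\in E(t_0)\}$. We claim that for each terminal $t\ne t_0$ there are $r$ vertex-disjoint directed paths from $S$ to $E(t)$. Paths with a single vertex are allowed.

Let $X\subseteq\Omega$ meet every path from $S$ to $E(t)$. By Menger's theorem it suffices to show that $|X|\ge r$. Let $W$ be the set of vertices reachable from $S$ by paths avoiding $X$. Then $W\cap E(t)=\emptyset$, and $W\cup X$ contains $S$ and all out-neighbours of $W$. Put
$$A=\{t_0\}\cup\bigcup_{g\in W\cap E}V(g),\qquad B=V\setminus\bigl(A\cup\{s(g):g\in E,\ g'\in W\}\bigr).$$
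If $g'\in W$ and $s(g)$ is a terminal, then $g=g'$, so $s(g)\in A$. Hence $T\subseteq A\cup B$. Also $t\notin A$, so $t\in B$. Thus $\delta(A)\cup\delta(B)$ is a double cut.

Let $e\in\delta(A)$. Either $s(e)=t_0$, in which case $e=e'\in S$, or $e$ is an out-neighbour of $W$ by (1). Since $V(e)\not\subseteq A$, we have $e\notin W$. So $e\in X$.

Let $e\in\delta(B)$, and take $v\in V(e)\setminus B$. If $v=t_0$, then $e'\in S$. Otherwise $e'$ is an out-neighbour of $W$, by (2) if $v\in A$ and by (3) if $v\notin A$. Since $s(e)\in B$, we have $e'\notin W$. So $e'\in X$.

The sets $\delta(A)$ and $\delta(B)$ are disjoint, so these elements of $X$ are distinct. Therefore $|X|\ge r$.

**Step 3: nonzero minors.** Let the $r$ paths start at $I'$, where $I\subseteq E(t_0)$, and end at $J\subseteq E(t)$. For $\alpha\in\Omega\setminus J$, let $\sigma(\alpha)$ be the successor of $\alpha$ on its path, or $\alpha$ itself if it is on no path. Then $\pi(\alpha)=\sigma(\alpha)'$ is a bijection from $\Omega\setminus J$ to $\Omega\setminus I$, and $M_{\pi(\alpha)\alpha}\ne0$ for all $\alpha$. So the minor of $M$ obtained by deleting rows $I$ and columns $J$ has a nonzero term in its Leibniz expansion.

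This term does not cancel. For any bijection $\pi:\Omega\setminus J\to\Omega\setminus I$, the arcs $\alpha\to\pi(\alpha)$ form disjoint cycles together with paths from $I\setminus J$ to $J\setminus I$. A nonzero monomial $\prod_\alpha M_{\pi(\alpha)\alpha}$ determines the underlying undirected multigraph, and hence also the orientation of each path. Two bijections with the same monomial therefore differ only by reversing cycles, so they have the same sign.

Thus the minor is a nonzero polynomial. The same argument with $I=J=\emptyset$ and $\pi(\alpha)=\alpha'$ shows that $\det M\neq0$.

A nonzero polynomial does not vanish identically on a sufficiently large grid. We can therefore give the indeterminates integer values so that $\det M$ and the minors just found, one for each $t\ne t_0$, stay nonzero. We choose the grid so that $K$ has the parities in (i), and so that the diagonal entries of $P$ are large enough to make $P$ positive definite.

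Let $\Sigma$ be the $E\times E$ block of $M^{-1}$. By Jacobi's identity for complementary minors, $\det\Sigma[J,I]\ne0$. Hence $\Sigma[E(t),E(t_0)]$ has rank at least $r$ for each terminal $t\neq t_0$. From $MM^{-1}=\mathrm{Id}$ we also obtain
$$K\Sigma=0,\qquad y^{\mathsf T}P\Sigma=y^{\mathsf T}\quad\text{for all }y\in\ker K.\tag{4}$$

**Step 4: the code and the forms.** Choose $\Lambda\in\mathbb Z^{E\times r}$, with zero rows outside $E(t_0)$, so that $\Phi=\Sigma\Lambda$ has rank $r$ on $E(t)$ for every terminal $t\neq t_0$. This is possible because each condition is guaranteed by the nonvanishing of a nonzero polynomial in the free entries of $\Lambda$. Scale $\Lambda$ so that $\Phi$ is integral. By (4), $K\Phi=0$, which completes (i).

The matrix $N=\Phi^{\mathsf T}P\Phi$ is positive definite, and by (4) it equals $\Phi^{\mathsf T}\Lambda$. As $\Lambda$ is supported on $E(t_0)$, the matrix $\Phi$ has rank $r$ on $E(t_0)$ too. This proves (ii).

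Define
$$Q(y)=y^{\mathsf T}Py-y^{\mathsf T}\Lambda N^{-1}\Lambda^{\mathsf T}y.$$
Let $y\in\ker K$ and put $z=N^{-1}\Lambda^{\mathsf T}y$. By (4), $y^{\mathsf T}P\Phi=y^{\mathsf T}\Lambda$, and so
$$Q(y)=(y-\Phi z)^{\mathsf T}P(y-\Phi z)\ge0.$$
Equality implies $y=\Phi z$. Conversely, if $y=\Phi x$, then $z=x$ and equality holds.

Finally, every monomial $y_ey_g$ of $Q$ satisfies $V(e)\cap V(g)\neq\emptyset$. Assign each monomial to one common member of its two channels, and multiply by a common denominator. This gives forms $Q_v$ satisfying (iii) and (iv). ∎

The *profile* of a sequence $x=(x_1,\dots,x_d)$ of vectors in $\mathbb Z^r$ is the vector
$$\Bigl(\sum_{j=1}^d Q_v(\Phi x_j)\Bigr)_{v\in V}.$$
It plays the role of the radius in Behrend's construction.

**Lemma 5.** *In the setting of Lemma 4, let the sequences $x^t$ $(t\in T)$ all have length $d$ and profile $\theta$. Suppose that $y_1,\dots,y_d\in\ker K$ satisfy the following.*

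* *For every terminal $t$ and every $j$, the vectors $y_j$ and $\Phi x^t_j$ agree on $E(t)$.*
* *For every relay $v$, we have $\sum_jQ_v(y_j)=\theta_v$.*

*Then all the $x^t$ are equal.*

*Proof.* By (iii), the equation $\sum_jQ_v(y_j)=\theta_v$ also holds at terminals. By (i) and (iv), the entries of a profile sum to zero. Hence $\sum_j\sum_vQ_v(y_j)=0$. By (iv), each $y_j$ equals $\Phi z_j$ for some $z_j\in\mathbb Q^r$. By (ii), $x_j^t=z_j$ for all $t$ and $j$. ∎

## 3. Equality

*Proof of Theorem 1(a).* Suppose fewer than $k$ bits are written on a double cut $\delta(A)\cup\delta(B)$. Then for some $x\neq \tilde x$, the run with all inputs $x$ and the run with all inputs $\tilde x$ agree on this double cut.

The nodes of $Z=V\setminus(A\cup B)$ have no input. Each channel they see belongs to the double cut or has its sender in $Z$. By induction on time, they see and write the same bits in both runs.

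Now give input $x$ to the terminals in $A$ and input $\tilde x$ to those in $B$. By induction on time, the nodes of $A$ see what they saw in the first run, those of $B$ see what they saw in the second, and those of $Z$ see what they saw in both. All nodes accept, a contradiction. ∎

*Proof of Theorem 1(b).* Choose an integer $r\geq1$ such that $rw$ is integral, and replace each channel $e$ by $rw_e$ copies. Every double cut now has at least $r$ channels, so Lemma 4 applies. It suffices to write $k/r+O(\sqrt k)$ bits on each new channel.

Let $d=\lceil\sqrt k\rceil$. There are $2^{rdb}$ sequences of $d$ vectors in $\{0,\dots,2^b-1\}^r$, and they have $2^{O(b+\log d)}$ profiles. So for some $b=k/(rd)+O(1)$, one profile $\theta$ is shared by at least $2^k$ sequences. Encode the inputs injectively as such sequences, and let $x^t$ be the encoded input of terminal $t$. Choose $h=b+O(1)$ so that every entry of every possible $\Phi x^t_j$ has absolute value less than $2^{h-1}$.

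**Messages.** For each $j\le d$ the nodes write a vector $y_j\in\mathbb Z^E$. Its entry $(y_j)_e\in[-2^{h-1},2^{h-1})$ is written on channel $e$ as a residue modulo $2^h$.

* If $s(e)$ is a terminal $t$, it writes $(\Phi x^t_j)_e$.
* If $s(e)$ is a relay, it writes the value for which $(Ky_j)_e\equiv0\pmod{2^h}$.

The second rule can be carried out even if the network has cycles. All entries are written bit by bit, least significant bit first. By (i), bit $i$ of $(Ky_j)_e$ is, modulo $2$, bit $i$ of $(y_j)_e$ plus a function of lower bits on channels that $s(e)$ sees. So the relay can compute the required bit in time. This also shows that the congruences have a unique solution, given the terminals' entries.

**Decisions.** A terminal $t$ accepts if $y_j$ agrees with $\Phi x^t_j$ on $E(t)$ for all $j$. A relay $v$ accepts if $\sum_jQ_v(y_j)=\theta_v$ and $(Ky_j)_e=0$ in $\mathbb Z$ for all $j$ and all $e$ with $s(e)=v$. Each check uses only channels that the node sees.

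If all encoded inputs equal $x$, then $K\Phi=0$ and uniqueness give $y_j=\Phi x_j$, so all nodes accept. If all nodes accept, the inputs are equal by Lemma 5. Each channel carries $dh=k/r+O(\sqrt k)$ bits. Without relays, every message depends only on its sender's input. ∎

*Proof of Corollary 2.* The formula $\tau k+O(\sqrt k)$ follows from Theorem 1, since the linear program defining $\tau$ has a rational optimal solution. (If some double cut is empty, the program is infeasible and no protocol exists.)

The indicator of $e\in\delta(A)$ is $\mathbf 1[s(e)\in A]-\mathbf 1[V(e)\subseteq A]$, which is submodular in $A$. Fix one terminal in $A$ and one in $B$. The admissible pairs $(A,V\setminus B)$ then form a lattice under coordinatewise union and intersection, and the weight of the double cut is submodular on this lattice. So a lightest double cut can be found in polynomial time by submodular minimization, and $\tau$ can be computed by the ellipsoid method [GLS].

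For local broadcast, take one channel for each vertex $v$, with sender $v$ and members $N[v]$. A double cut is then the set of vertices incident with a cut of $G$, which gives part 1.

For point-to-point communication, take two opposite channels for each edge. Taking $B=V\setminus A$ shows that the sums of their weights fractionally cover all cuts separating $T$. Conversely, split such a fractional cover equally between the two directions. Then $\delta(A)$ and $\delta(B)$ each have weight at least $1/2$ in every double cut. Linear programming duality gives part 2. ∎

## 4. One test for all networks

A *pattern* of length $m$ is a finite set $U$ with subsets $U_1,\dots,U_m$, possibly empty. It is *$r$-connected* if, for every partition of $U$ into two nonempty parts, at least $r$ of the sets $U_i$ meet both parts.

**Theorem 6.** *Fix $m,r,n\ge1$. For every $\Phi^0\in\{0,1\}^{m\times r}$ and every $\ell\ge1$ there are*

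* *an integer matrix $\Phi\equiv\Phi^0\pmod 2$, with rows $\varphi_1,\dots,\varphi_m$ and entries between $0$ and $2^{O(\ell^{2/3})}$, and*
* *a colouring $\chi$ of $\{0,\dots,2^\ell-1\}^r$ with $2^{O(\ell^{2/3})}$ colours,*

*with the following property. Take any $r$-connected pattern of length $m$ with $|U|\le n$. If vectors $x^u$ $(u\in U)$ have the same colour and satisfy*
$$\varphi_i\cdot x^u=\varphi_i\cdot x^v\qquad\text{for all }i\text{ and all }u,v\in U_i,\tag{5}$$
*then they are all equal.*

*Proof.* We may assume that $U\subseteq\{1,\dots,n\}$ and $|U|\ge2$. We may also assume that every $U_i$ is nonempty, by replacing empty sets with singletons. There are $O(1)$ such $r$-connected patterns.

Regard each such pattern $H$ as a network without relays, with channels $U_i$ and arbitrary senders. Lemma 4 gives a matrix $\Phi^H$, with rows $\varphi_i^H$, and a corresponding notion of profile. Assign distinct odd primes $p_H$ to the patterns, independently of $\ell$. Put
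$$d=\lceil\ell^{1/3}\rceil,\qquad b_H=p_H^{\,d},\qquad q_H=b_H^{\,d}.$$

**Step 1: one pattern, modulo $q_H$.** Fix $H$ and write $b=b_H$. Let $\mu$ be the largest $\ell_1$-norm of a row of $\Phi^H$. Expand $z\in\{0,\dots,q_H-1\}^r$ as
$$z=\sum_{j=0}^{d-1}b^jz_j,\qquad z_j\in\{0,\dots,b-1\}^r.$$
Let the colour $\chi_H(z)$ record the profile of $(z_0,\dots,z_{d-1})$ and the vectors $\lfloor\mu z_j/b\rfloor$, rounded coordinatewise. There are at most $(O(db^2))^n\mu^{rd}=2^{O(d)}$ colours.

*Claim. If vectors $z^u$ $(u\in U)$ have the same $\chi_H$-colour, and $\varphi_i^H\cdot(z^u-z^v)\equiv0\pmod{q_H}$ whenever $u,v\in U_i$, then they are all equal.*

To prove this, let $u,v\in U_i$ and put $a_j=\varphi^H_i\cdot(z^u_j-z^v_j)$. Each coordinate of $z_j^u-z_j^v$ has absolute value less than $b/\mu$, so $|a_j|<b$. Since $\sum_jb^ja_j\equiv0\pmod{b^d}$, we obtain successively $a_0=0,\dots,a_{d-1}=0$.

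We can therefore define $(y_j)_i$ as the common value of $\varphi_i^H\cdot z_j^u$ over $u\in U_i$. Lemma 5 now proves the claim.

**Step 2: all patterns together.** By the Chinese remainder theorem, choose $\Phi$ with
$$\Phi\equiv\Phi^0\pmod 2,\qquad\Phi\equiv\Phi^H\pmod{q_H}\quad\text{for every }H.$$
Its entries can be taken nonnegative and less than $2\prod_Hq_H=2^{O(d^2)}$.

Since $q_H^{\,d}\ge2^{d^3}\ge2^\ell$, every $x\in\{0,\dots,2^\ell-1\}^r$ has an expansion in base $q_H$ with $d$ digit vectors. Let $\chi(x)$ list, for every $H$, the $\chi_H$-colours of these digit vectors in order. There are $2^{O(d^2)}=2^{O(\ell^{2/3})}$ colours.

Suppose the $x^u$ have the same colour and satisfy (5) for a pattern $H$, but are not all equal. Let $a$ be the least position at which their base-$q_H$ digit vectors $z^u$ are not all equal. Then $(x^u-x^v)/q_H^{\,a}$ is an integer vector congruent to $z^u-z^v$ modulo $q_H$. Dividing $\varphi_i\cdot(x^u-x^v)=0$ by $q_H^{\,a}$ and reducing modulo $q_H$ gives
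$$\varphi_i^H\cdot(z^u-z^v)\equiv0\pmod{q_H}\qquad(u,v\in U_i).$$
By the claim the $z^u$ are all equal, a contradiction. ∎

The freedom to prescribe $\Phi$ modulo $2$ is what will allow the test messages to carry the data.

## 5. Byzantine agreement

We prove Theorem 3 for both problems together. Write $\gamma$ for $\gamma_{\rm b}$ or $\gamma_{\rm c}$ as appropriate, and let $r=\min(\lambda,\gamma)$.

### 5.1 The lower bound

Suppose a protocol always finishes within $t$ rounds. Fix a split $(A,B,F)$.

Consider the fault-free runs in which every input equals $x$. If $t\,(c(A,B)+c(B,A))<k$, then the runs for two strings $x\ne\tilde x$ agree on all arcs between $A$ and $B$. Give the nodes of $A$ their inputs from the first run, and those of $B$ their inputs from the second. Let $F$ be faulty and behave towards $A$ as in the first run and towards $B$ as in the second. Then $A$ outputs $x$ and $B$ outputs $\tilde x$, which is impossible. So $t\lambda\ge k$.

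Now let the split be one of those in the definition of $\gamma$. For broadcast, give the source input $x$. For consensus, give $A\cup F$ input $x$ and give $B$ input $0^k$. Run the protocol, but replace every bit sent from $F$ to $B$ by $0$.

This is a legal execution with $F$ faulty, so $A$ and $B$ have the same output. If the problem is broadcast and $v_0\in A$, this output is $x$. In the other cases $|B|\le f$. The nodes of $A$ then have the same view as in an execution in which only $B$ is faulty and pretends to receive zeros from $F$. So the output is again $x$.

Thus $B$ outputs $x$. Its behaviour depends on $x$ only through the bits sent from $A$ to $B$, so $t\,c(A,B)\ge k$. Hence $t\gamma\geq k$, and therefore $t\ge k/r$.

### 5.2 The working network

Under our assumptions, any node can perform Byzantine broadcast of one bit in $O(1)$ rounds. One simulates a complete network by taking majorities over disjoint paths [Do] and runs the protocol of [LSP]. We call this *announcing* the bit. All honest nodes receive the same announcements.

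The protocol consists of a sequence of *attempts*. The honest nodes maintain two sets $D$ and $D^*$ of unordered pairs of nodes. Both are initially empty and are updated using announcements only. We preserve two invariants.

* Every pair in $D$ contains a faulty node.
* Every pair in $D^*$ contains a faulty node or consists of two nodes with different inputs. This set is used only for consensus.

A *cover* of a set of pairs is a set of at most $f$ nodes meeting every pair. Let $X$ be the intersection of all covers of $D$. The faulty nodes form a cover of $D$, so every node of $X$ is faulty.

The *working network* is obtained by deleting $X$ and all arcs joining a pair in $D$. It contains all honest nodes and all arcs between them.

Before each attempt the nodes choose a set $R$ of *roots*.

* For broadcast, $R=\{v_0\}$. If $v_0\in X$, the nodes instead output $0^k$ and stop.
* For consensus, $R$ is the complement of a cover of $D\cup D^*$. If there is no cover, the nodes instead output $0^k$ and stop.

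Stopping is valid: in the first case the source is faulty, and in the second the honest inputs are not all equal. Otherwise $R$ is disjoint from $X$. Here and below, choices are made by a fixed rule, so all honest nodes make the same ones.

**Lemma 7.** *Every nonempty set $S\subseteq V\setminus(X\cup R)$ is entered by at least $r$ working arcs.*

*Proof.* Let $F$ be a cover of $D$ with $S\not\subseteq F$. Put $B=S\setminus F$ and $A=V\setminus(S\cup F)$. Every arc from $A$ to $B$ enters $S$, and it is a working arc because both ends avoid $F$. So it suffices to choose $F$ such that $(A,B,F)$ occurs in the definition of $\gamma$.

Suppose $|S|\le f$, which always holds for consensus. Since $S\not\subseteq X$, some cover $F$ of $D$ does not contain $S$. Then $1\le|B|\le f$, and $A\ne\emptyset$ because $n>2f$. For broadcast we also have $v_0\in A\cup F$. So the split qualifies.

If $|S|>f$, the problem is broadcast. Take a cover $F$ of $D$ avoiding $v_0$. Then $B\neq\emptyset$ and $v_0\in A$, so the split qualifies. ∎

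Edmonds' theorem [Ed] states that a digraph has $r$ arc-disjoint spanning arborescences from a given root if every nonempty vertex set avoiding the root is entered by at least $r$ arcs. Apply it to the working network with $R$ contracted to one vertex. We obtain disjoint arc sets $\mathcal T_1,\dots,\mathcal T_r$, each a spanning forest of the working network directed away from the root set $R$.

Define a matrix $\Phi^0$ with one row for each working arc $e$. The row is the $i$th unit vector if $e\in\mathcal T_i$, and zero if $e$ is in no forest. Let $\Phi$ and $\chi$ be given by Theorem 6 with $\ell=\lceil k^{3/4}\rceil$.

### 5.3 One attempt

Pad the inputs and divide them into *blocks* in $\{0,\dots,2^\ell-1\}^r$. An attempt handles the next $n$ blocks. We first describe the treatment of one block.

Each root $v$ takes $x^v$ to be its input block. Every other working node $v$ builds a vector $x^v$ bit by bit. **On each outgoing working arc $e$, node $v$ sends the integer $\varphi_e\cdot x^v$, least significant bit first.**

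To see that this can be done, number bits from $0$ and write $\mathrm{bit}_j$ for bit $j$. Since $\Phi\equiv\Phi^0\pmod2$,
$$
\mathrm{bit}_j(\varphi_e\cdot x)=\mathrm{bit}_j\bigl(\varphi_e\cdot(x\bmod 2^j)\bigr)\oplus
\begin{cases}\mathrm{bit}_j(x_i)&\text{if }e\in\mathcal T_i,\\0&\text{if }e\text{ is in no forest.}\end{cases}
\tag{6}
$$

There are stages $j=0,\dots,\ell-1$, each lasting $n$ rounds. Before stage $j$, each node $v$ knows $x^v\bmod2^j$. During the stage, each working arc carries bit $j$ of its message.

* An arc in no forest is used in the first round. By (6), its tail already knows the required bit.
* An arc $e=uv$ of $\mathcal T_i$ whose tail has depth $a$ in $\mathcal T_i$ is used in round $a+1$. By then $u$ knows $\mathrm{bit}_j(x_i^u)$. Using (6), node $v$ defines $\mathrm{bit}_j(x_i^v)$ so that $\mathrm{bit}_j(\varphi_e\cdot x^v)$ equals the bit received.

Each arc is used in only one residue class of rounds modulo $n$. So the $n$ blocks can be started in consecutive rounds without collisions, and all stages end within $n\ell+n$ rounds. Afterwards the remaining $O(\ell^{2/3})$ high bits of each message are sent.

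Finally, for each block, each working node $v$ announces $\chi(x^v)$ and a flag saying whether every incoming working arc $e$ delivered exactly $\varphi_e\cdot x^v$. The attempt *succeeds* if all flags are positive and, for each block, all announced colours agree. An attempt takes $n\ell+O(\ell^{2/3})$ rounds.

**Lemma 8.**

(a) *If all working nodes follow the protocol and all roots have the same blocks, the attempt succeeds.*

(b) *If the attempt succeeds, then for each block all honest nodes hold the same vector.*

*Proof.* (a) By (6) and induction on the stage and the depth, every node reconstructs the roots' block. So the flags are positive and the colours agree.

(b) Let $U$ be the set of honest nodes. For a working arc $e=uv$, put $U_e=\{u,v\}$ if both ends are honest, and $U_e=\emptyset$ otherwise. All arcs between honest nodes are working and $r\le\lambda$, so this pattern is $r$-connected. The honest nodes' flags give (5), and their vectors have the same colour. Theorem 6 applies. ∎

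After a success, each honest node appends its $n$ blocks to its tentative output. By Lemma 8(b), these outputs agree. They are also valid. An honest source is a root, and in consensus some root is honest because $|R|\ge n-f>f$.

### 5.4 Failed attempts

After a failure, each working node announces all messages it sent and received for the $n$ blocks. Each root also announces its $n$ input blocks. The sets $D$ and $D^*$ are updated as follows.

1. If the ends of a working arc report different messages on it, add their pair to $D$.
2. If a node's reported outgoing messages, or its announced flags or colours, differ from what the protocol prescribes for its reported input and incoming messages, add all pairs containing that node to $D$.
3. If two roots report different input blocks, add their pair to $D^*$.

These rules preserve the invariants. At least one of them applies. Otherwise the reports would describe a correct execution with identical root blocks that fails, contradicting Lemma 8(a).

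A rule that applies adds a new pair. In rule 1 the arc was working, so its pair was not in $D$. In rule 2, a node with all its $n-1>f$ pairs already in $D$ would belong to every cover, and so would not be working. In rule 3 the complement of $R$ covers $D^*$, so no pair of roots was in $D^*$.

The nodes then recompute the working network and the roots, and retry the same blocks. There are at most $2\binom n2$ failures, each costing $O(\ell)$ rounds. The total number of rounds is therefore at most
$$
\Bigl\lceil\frac{k}{nr\ell}\Bigr\rceil\bigl(n\ell+O(\ell^{2/3})\bigr)+O(\ell)
=\frac kr+O(k\ell^{-1/3}+\ell)=\frac kr+O(k^{3/4}).
$$
This proves Theorem 3. ∎

## 6. A by-product for codes

Shangguan and Tamo [ST] proved that, for integers $0\le\rho<mL/(L+1)$, a $q$-ary code of length $m$ with at most $L$ codewords in every Hamming ball of radius $\rho$ has size at most $Lq^{r}$, where
$$r=m-\lfloor(L+1)\rho/L\rfloor.$$
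For fixed $m$ and large $q$, Goldberg, Shangguan and Tamo [GST] obtained the exponent $m-(L+1)\rho/L$ in general, and the exponent $r$ for $L=2$. Theorem 6 shows that $r$ is always the correct exponent.

**Corollary 9.** *For fixed $m,L,\rho$ as above, there are such codes of size at least $q^r\,2^{-O((\log q)^{2/3})}$.*

*Proof.* Apply Theorem 6 with $n=L+1$ and $\ell=\log_2q-O((\log q)^{2/3})$, chosen so that all values $\varphi_i\cdot x$ are less than $q$. Let $C$ be the image under $\Phi$ of a largest colour class. Since $m\ge r$, the two-element pattern with all $U_i=U$ shows that $\Phi$ is injective on this class. So $C$ has the stated size.

Take a word $y$ and a nonempty set $U$ of at most $L+1$ codewords. Put $U_i=\{u\in U:u_i=y_i\}$. We claim that
$$\sum_{i=1}^m\max(|U_i|-1,0)\le(r-1)(|U|-1).\tag{7}$$
This is clear if $|U|=1$. Otherwise the pattern is not $r$-connected, by Theorem 6. So $U$ splits into two nonempty parts with at most $r-1$ of the $U_i$ meeting both, and (7) follows by induction.

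If $L+1$ codewords were within distance $\rho$ of $y$, the left side of (7) would be at least $(L+1)(m-\rho)-m>(r-1)L$. This is a contradiction. ∎

With $n=t$ and $r=\lceil m/(t-1)\rceil$, inequality (7) also shows that any $t$ codewords are pairwise distinct in some coordinate. This gives $t$-perfect hash families of size $q^{\lceil m/(t-1)\rceil-o(1)}$. That bound is due to Wei and Ge [WG], following [WZG]. We have not compared their construction with ours, and it may overlap with Theorem 6 and Corollary 9.

## References

[AES] N. Alon, K. Efremenko, B. Sudakov. Testing equality in communication graphs. *IEEE Trans. Inform. Theory* 63 (2017). arXiv:1605.01658.

[AFS] N. Alon, E. Fischer, M. Szegedy. Parent-identifying codes. *J. Combin. Theory Ser. A* 95 (2001).

[Be] F. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* 32 (1946).

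[BH] Z. Beerliová-Trubíniová, M. Hirt. Efficient multi-party computation with dispute control. *TCC* 2006.

[CR] A. Chattopadhyay, A. Rudra. The range of topological effects on communication. *ICALP* 2015. arXiv:1504.06602.

[Do] D. Dolev. The Byzantine generals strike again. *J. Algorithms* 3 (1982).

[Ed] J. Edmonds. Edge-disjoint branchings. In *Combinatorial Algorithms*, 1973.

[ER] L. Esperet, J.-F. Raymond. Multiparty equality in the local broadcast model. arXiv:2510.09143.

[GLS] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[GST] E. Goldberg, C. Shangguan, I. Tamo. Singleton-type bounds for list-decoding and list-recovery, and related results. arXiv:2112.05592.

[KV] M. S. Khan, N. Vaidya. Testing equality under the local broadcast model. *SIROCCO* 2021.

[LSP] L. Lamport, R. Shostak, M. Pease. The Byzantine generals problem. *ACM Trans. Program. Lang. Syst.* 4 (1982).

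[LSS] L. Lovász, M. Saks, A. Schrijver. Orthogonal representations and connectivity of graphs. *Linear Algebra Appl.* 114/115 (1989).

[LV1] G. Liang, N. Vaidya. Multiparty equality function computation in networks with point-to-point links. arXiv:1010.5497.

[LV2] G. Liang, N. Vaidya. Capacity of Byzantine agreement with finite link capacity. *INFOCOM* 2011.

[LV3] G. Liang, N. Vaidya. Byzantine broadcast in point-to-point networks using local linear coding. *PODC* 2012. arXiv:1106.1845.

[LV4] G. Liang, N. Vaidya. Capacity of Byzantine consensus with capacity-limited point-to-point links. arXiv:1104.0043.

[Ru] I. Ruzsa. Solving a linear equation in a set of integers I. *Acta Arith.* 65 (1993).

[ST] C. Shangguan, I. Tamo. Combinatorial list-decoding of Reed–Solomon codes beyond the Johnson radius. *STOC* 2020.

[STD] S. Sullivant, K. Talaska, J. Draisma. Trek separation for Gaussian graphical models. *Ann. Statist.* 38 (2010).

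[VC] P. Vrana, M. Christandl. Entanglement distillation from Greenberger–Horne–Zeilinger shares. arXiv:1603.03964.

[WG] X. Wei, G. Ge. Separating hash families with large universe II. arXiv:2610.41353.

[WZG] X. Wei, X. Zhang, G. Ge. Separating hash families with large universe. arXiv:2310.19440.
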